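\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Singular solutions of the Brio system\\[2pt] from two rarefaction fans}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract:}
We give a short proof of the theorem of Kalisch and Mitrovi\'c that the Riemann problem for
\begin{align*}
\pa_t u+\pa_x\big(\tfrac{u^2+v^2}{2}\big)&=0,\\
\pa_t v+\pa_x\big(v(u-1)\big)&=0
\end{align*}
has an admissible $\delta$-shock solution whenever $v$ is positive on the left and negative on the right. Two rarefaction fans are joined along a ray supplied by the intermediate value theorem. No shock curves and no case distinctions are needed, and the resulting $\delta$-shock is overcompressive. The accompanying existence theorem for complex-valued weak asymptotic solutions is obtained from a single oscillatory correction.

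\medskip

\noindent\emph{Keywords:} Brio system, Riemann problem, overcompressive $\delta$-shock, weak asymptotic method.

\noindent\emph{AMS classification:} 35L65; 35L67; 76W05.

\section{Introduction}

Brio \cite{brio} proposed the equations
\begin{equation}\label{sys}
\pa_t u+\pa_x f(u,v)=0,\qquad \pa_t v+\pa_x g(u,v)=0,
\end{equation}
with the fluxes
\begin{equation}\label{flux}
f(u,v)=\tfrac12(u^2+v^2),\qquad g(u,v)=v(u-1),
\end{equation}
as a model problem for magnetohydrodynamics. We consider them with the Riemann data
\begin{equation}\label{data}
(U_0,V_0)(x)=\begin{cases}L=(u_1,v_1),&x<0,\\ R=(u_2,v_2),&x>0.\end{cases}
\end{equation}
Genuine nonlinearity fails on the axis $v=0$, and Hayes and LeFloch \cite{HL} suggested that Dirac masses may be needed when the data lie on opposite sides of it.

Such solutions were constructed by Kalisch and Mitrovi\'c \cite{KM}. Their existence theorem \cite[Theorem 4.1]{KM} says that for all data with $v_2<0<v_1$ there is a generalized solution made of Lax admissible elementary waves and $1$-admissible $\delta$-shocks. It is supported by two results on single jumps: a $\delta$-shock in either unknown solves the Riemann problem for a general $2\times2$ system \cite[Theorem 2.1]{KM}, and for the Brio system it is the limit of a complex-valued weak asymptotic solution \cite[Theorem 3.1]{KM}. We prove all three results from the definitions.

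The solution in \cite{KM} follows a $1$-rarefaction to the axis $v=0$, crosses a $\delta$-shock, and reaches $R$ by either a $2$-shock or a $2$-rarefaction. This requires the shock curves and their admissibility, an intersection argument in the phase plane, and a comparison of wave speeds in each of the two cases. Among later works, Sarrico \cite{Sar} uses a product of distributions to obtain a solution with a Dirac mass under compatibility conditions on the data. Kalisch, Mitrovi\'c and Teyekpiti \cite{KMT} obtain existence and uniqueness under a different admissibility criterion, after a four-region analysis of the Riemann problem for a transformed system.

Our construction uses rarefaction waves only. We extend the $1$-fan from $L$ and the $2$-fan into $R$ until they overlap, and pass from one to the other on the ray where the Rankine--Hugoniot condition for $v$ holds. Admissibility is then automatic, because the first characteristic speed is at least $x/t$ in the left piece and the second is at most $x/t$ in the right piece. In fact the $\delta$-shock is overcompressive. The authors of \cite{KM} remark that they could not find solutions with this property.

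Several ingredients are borrowed. The rarefaction curves are known \cite{HL,KM}. Placing a Rankine--Hugoniot deficit in a Dirac mass, and attaching such a wave to rarefactions, are familiar from the work of Keyfitz and Kranzer \cite{KK}. Complex-valued corrections were introduced for this problem in \cite{KM}. Cancelling an error in the flux by the mean value of a product of fast oscillations is the basic step of convex integration; see \cite{DS}, and \cite{CVY} for $2\times2$ systems in one dimension.

We use the following notion from \cite{KM}. Throughout, $\R_+=[0,\infty)$.

\begin{definition}\label{def-wa}
Smooth complex-valued functions $u_\eps,v_\eps$ form a weak asymptotic solution of \eqref{sys} with real limits $u,v\in C(\R_+;\D'(\R))$ if, as $\eps\to0$, we have $u_\eps(\cdot,t)\to u(\cdot,t)$ and $v_\eps(\cdot,t)\to v(\cdot,t)$ in $\D'(\R)$ for every $t\ge0$, and the residuals
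\[
\pa_tu_\eps+\pa_xf(u_\eps,v_\eps),\qquad \pa_tv_\eps+\pa_xg(u_\eps,v_\eps)
\]
tend to zero in $\D'(\R)$, uniformly for $t$ in bounded intervals.
\end{definition}

Section 2 contains the jump relation for generalized solutions, and Section 3 treats weak asymptotic solutions. The existence theorem is proved in Section 4, which does not depend on Section 3.

\section{Generalized solutions with one singular ray}

In this section the fluxes $f$ and $g$ are arbitrary. We need the solution concept of Danilov and Shelkovich \cite{DSH}, as extended in \cite{KM}, only when the singular support is one ray.

\begin{definition}\label{def-gen}
Let $U,V\in L^\infty(\R\times\R_+)$, and let $\alpha,\beta\in C^1(\R_+)$ vanish at $t=0$. The pair
\[
u=U+\alpha(t)\delta(x-ct),\qquad v=V+\beta(t)\delta(x-ct)
\]
is a generalized $\delta$-shock solution of \eqref{sys}, \eqref{data} if, for all $\varphi\in C_c^\infty(\R\times\R_+)$,
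\begin{equation}\label{weak}
\begin{split}
\int_0^\infty\!\!\int_\R\big(U\pa_t\varphi+f(U,V)\pa_x\varphi\big)\,dx\,dt
&+\int_\R U_0\,\varphi(x,0)\,dx\\
&+\int_0^\infty\alpha(t)\frac{d}{dt}\varphi(ct,t)\,dt=0,
\end{split}
\end{equation}
and the same identity holds with $V,g,V_0,\beta$ in place of $U,f,U_0,\alpha$.
\end{definition}

The last term in \eqref{weak} is the line integral of $\alpha$ times the tangential derivative of $\varphi$. The cases $\alpha=0$ and $\beta=0$ are parts a) and b) of \cite[Definition 2.1]{KM}. We write $\xi=x/t$, and $[h]=h(c+)-h(c-)$ for the jump of a function of $\xi$ at $c$.

\begin{lemma}\label{jump}
Let $(U,V)(\xi)$ equal $L$ near $-\infty$ and $R$ near $+\infty$. Suppose that on each side of $\xi=c$ the functions $U$, $V$, $f(U,V)$, $g(U,V)$ are Lipschitz and satisfy
\begin{equation}\label{ode}
f(U,V)'=\xi U',\qquad g(U,V)'=\xi V'\qquad\text{a.e.}
\end{equation}
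Then $U(x/t)$, $V(x/t)$ and the amplitudes
\begin{equation}\label{amp}
\alpha(t)=\big(c[U]-[f(U,V)]\big)t,\qquad \beta(t)=\big(c[V]-[g(U,V)]\big)t
\end{equation}
define a generalized $\delta$-shock solution of \eqref{sys}, \eqref{data}.
\end{lemma}

\begin{proof}
By \eqref{ode}, the system holds in each of the sectors $x<ct$ and $x>ct$. Also $U(x/t)\to U_0(x)$ boundedly for $x\ne0$ as $t\to0$. The divergence theorem in the two sectors shows that the first two terms of \eqref{weak} add up to
\[
\big(c[U]-[f(U,V)]\big)\int_0^\infty\varphi(ct,t)\,dt .
\]
The third term equals $-\int_0^\infty\alpha'(t)\varphi(ct,t)\,dt$ and cancels them. The identity for $V$ is proved in the same way.
\end{proof}

A profile that is constant on both sides of $c$ satisfies \eqref{ode}. Choosing $c$ so that one amplitude vanishes gives \cite[Theorem 2.1]{KM}.

\begin{corollary}\label{single}
The pair
\[
u=U_0(x-ct)+\alpha(t)\delta(x-ct),\qquad v=V_0(x-ct)+\beta(t)\delta(x-ct),
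\]
with amplitudes \eqref{amp}, is a generalized $\delta$-shock solution of \eqref{sys}, \eqref{data}. Moreover:

{\bf a)} if $u_1\ne u_2$ and $c=(f(R)-f(L))/(u_2-u_1)$, then $\alpha=0$;

{\bf b)} if $v_1\ne v_2$ and $c=(g(R)-g(L))/(v_2-v_1)$, then $\beta=0$.
\end{corollary}

\section{Weak asymptotics by one oscillatory correction}

From now on the fluxes are \eqref{flux}. The construction below makes no use of the shape of the limit, so we state it in general.

\begin{thm}\label{thm-wa}
Every pair of real distributions $u,v\in C(\R_+;\D'(\R))$ is the limit of a weak asymptotic solution of the Brio system.
\end{thm}

\begin{proof}
Extend $u,v$ evenly in $t$, and let $p,q$ be their mollifications in $(x,t)$ at scale $\eps$. These are smooth and converge to $u,v$ in $\D'(\R)$ for each $t\ge0$. Integrating in $x$, choose smooth functions $A,B$ such that
\begin{equation}\label{AB}
\pa_tp+\pa_x\big(f(p,q)+A\big)=0,\qquad \pa_tq+\pa_x\big(g(p,q)+B\big)=0 .
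\end{equation}
With $z=e^{iNx}$ and $N>0$ still to be chosen, set
\begin{equation}\label{ansatz}
u_\eps=p+z+Az^{-1},\qquad v_\eps=q+Bz^{-1}.
\end{equation}
Multiplying out gives
\begin{align*}
f(u_\eps,v_\eps)&=f(p,q)+A+pz+(pA+qB)z^{-1}+\tfrac12z^2+\tfrac12(A^2+B^2)z^{-2},\\
g(u_\eps,v_\eps)&=g(p,q)+B+qz+\big(qA+(p-1)B\big)z^{-1}+ABz^{-2}.
\end{align*}
By \eqref{AB}, the terms free of $z$ cancel in the residuals. Hence the two residuals and the differences $u_\eps-p$, $v_\eps-q$ are finite sums of terms $hz^k$ and $\pa_x(hz^k)$, where $k\ne0$ and $h$ is smooth and independent of $N$.

Let $t\le1/\eps$, and let $\phi\in\D(\R)$ be supported in $[-1/\eps,1/\eps]$. Integration by parts bounds the pairing of each of these four sums with $\phi$ by $C_\eps N^{-1}\|\phi\|_{C^2}$, where $C_\eps>0$ does not depend on $N$, $t$ or $\phi$. With $N=C_\eps/\eps$, the bound becomes $\eps\|\phi\|_{C^2}$. It applies to any fixed test function and bounded time interval once $\eps$ is small.
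\end{proof}

The theorem contains both parts of \cite[Theorem 3.1]{KM}.\footnote{The amplitude printed in part a) of the arXiv version is half of the one in \eqref{amp}; the approximate Dirac mass used there has integral $2$. Theorem \ref{thm-wa} covers both values.} The approximations in \cite{KM} have the further property of being constant away from the shock. A cutoff gives this here as well.

\begin{corollary}\label{local}
The $\delta$-shocks in parts {\rm a)} and {\rm b)} of Corollary \ref{single} are limits of weak asymptotic solutions that equal $L$ for $x\le ct-2\eps$ and $R$ for $x\ge ct+2\eps$.
\end{corollary}

\begin{proof}
For these waves, mollification in $x$ alone produces smooth $p=u*\rho_\eps$ and $q=v*\rho_\eps$; take the mollifier $\rho_\eps$ with support in $[-\eps,\eps]$. By \eqref{weak}, the functions
\begin{align*}
A&=\big(f(U,V)+c\alpha\,\delta(x-ct)\big)*\rho_\eps-f(p,q),\\
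B&=\big(g(U,V)+c\beta\,\delta(x-ct)\big)*\rho_\eps-g(p,q)
\end{align*}
satisfy \eqref{AB}, and they vanish for $|x-ct|\ge\eps$. In \eqref{ansatz}, replace the summand $z$ by $\chi z$, where $\chi$ is a smooth cutoff equal to $1$ for $|x-ct|\le\eps$ and to $0$ for $|x-ct|\ge2\eps$. Since $\chi A=A$ and $\chi B=B$, the terms free of $z$ are unchanged, and the same proof applies.
\end{proof}

Theorem \ref{thm-wa} also shows that Definition \ref{def-wa} cannot by itself distinguish between candidate solutions. That task falls to Definition \ref{def-gen} and to the admissibility condition below.

\section{Admissible solutions of the Brio system and their uniqueness}

The characteristic speeds are
\[
\lambda_1(u,v)=u-\tfrac12-\sqrt{\tfrac14+v^2},\qquad
\lambda_2(u,v)=u-\tfrac12+\sqrt{\tfrac14+v^2}.
\]
We recall the admissibility condition of \cite[Definition 4.1]{KM}.

\begin{definition}\label{adm}
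A $\delta$-shock of speed $c$, with the states $W_-$ on its left and $W_+$ on its right, is $i$-admissible if
\[
\lambda_i(W_+)\le c\le\lambda_i(W_-).
\]
It is compressive if this holds for at least one $i\in\{1,2\}$, and overcompressive if it holds for both.
\end{definition}

\begin{thm}\label{main}
For all Riemann data with $v_2<0<v_1$, the Brio system has a generalized $\delta$-shock solution consisting of a $1$-rarefaction, a $\delta$-shock carried by $u$, and a $2$-rarefaction, where either rarefaction may be absent. The $\delta$-shock is overcompressive, and in particular $1$-admissible.
\end{thm}

\begin{proof}
\emph{The two fans.} With $w=u-\xi$, equations \eqref{ode} read
\begin{equation}\label{ode2}
w\,du+v\,dv=0,\qquad v\,du+(w-1)\,dv=0 .
\end{equation}
For $w>1$ or $w<0$, and a constant $C$, consider the curve
\begin{equation}\label{fan}
u=C-w+\tfrac12\log|w|,\qquad v=\pm\sqrt{w(w-1)},\qquad \xi=u-w .
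\end{equation}
Along it $w\,du=(\frac12-w)\,dw=-v\,dv$, which is the first equation in \eqref{ode2}. The second follows from the first, because $v^2=w(w-1)$. Since $\sqrt{1/4+v^2}=|w-\frac12|$, we have $\xi=\lambda_1(u,v)$ for $w>1$ and $\xi=\lambda_2(u,v)$ for $w<0$. In both ranges $d\xi/dw=-2+1/(2w)<0$. Thus \eqref{fan} is a centered rarefaction wave of the first or second family.

Take the plus sign, and choose $C$ so that the curve passes through $L$ at $w=u_1-\lambda_1(L)>1$. As $w$ decreases to $1$, $\xi$ increases from $\lambda_1(L)$ to a finite value $\xi_*$, and $v$ decreases to $0$. Continuing by the constant $L$ for $\xi\le\lambda_1(L)$, we obtain a continuous solution $(u_-,v_-)$ on $(-\infty,\xi_*]$ with
\begin{equation}\label{left}
v_-(\xi_*)=0,\qquad \lambda_1(u_-,v_-)\ge\xi .
\end{equation}

Next take the minus sign, and choose $C$ so that the curve passes through $R$ at $w=u_2-\lambda_2(R)<0$. As $w$ increases to $0$, the logarithm takes $\xi$ from $\lambda_2(R)$ down to $-\infty$. Continuing by the constant $R$ for $\xi\ge\lambda_2(R)$, we obtain a continuous solution $(u_+,v_+)$ on all of $\R$ with
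\begin{equation}\label{right}
v_+<0,\qquad u_+\le\lambda_2(u_+,v_+)\le\xi .
\end{equation}

\emph{The shock.} On $(-\infty,\xi_*]$, compare the continuous functions
\[
m_\pm(\xi)=g(u_\pm,v_\pm)-\xi v_\pm=v_\pm\,(u_\pm-1-\xi).
\]
By \eqref{left} and \eqref{right}, $m_-(\xi_*)=0<m_+(\xi_*)$. As $\xi\to-\infty$, we have $m_-=v_1(u_1-1-\xi)\to+\infty$, while $m_+=v_+(w-1)\to0$ because $w\to0$ in the second fan. Hence $m_-(c)=m_+(c)$ for some $c<\xi_*$.

Let $(U,V)$ equal $(u_-,v_-)$ for $\xi<c$ and $(u_+,v_+)$ for $\xi>c$. Both pieces are Lipschitz, the first because $c<\xi_*$. The equality $m_-(c)=m_+(c)$ says that $c[V]=[g(U,V)]$. By Lemma \ref{jump},
\[
u=U(x/t)+\big(c[U]-[f(U,V)]\big)\,t\,\delta(x-ct),\qquad v=V(x/t)
\]
is a generalized $\delta$-shock solution. Finally, \eqref{left} and \eqref{right} at $\xi=c$ give, for $W_\pm=(u_\pm(c),v_\pm(c))$,
\[
\lambda_1(W_+)<\lambda_2(W_+)\le c\le\lambda_1(W_-)<\lambda_2(W_-).\qedhere
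\]
\end{proof}

For example, $L=(5,\sqrt2)$ and $R=(0,-\sqrt2)$ have $\lambda_2(R)=1$ and $\lambda_1(L)=3$. They are joined by a single $\delta$-shock with $c=3/2$ and $\alpha(t)=5t$. As in \cite{KM}, admissibility places no condition on the amplitude. If it happens to vanish, the jump is an ordinary Rankine--Hugoniot discontinuity satisfying the same inequalities. In every case the whole solution, including the fans, is a weak asymptotic limit by Theorem \ref{thm-wa}.

We close with a remark on uniqueness. It fails among $1$-admissible solutions \cite{KM}, but there is only one solution of the form described in Theorem \ref{main}. Indeed, overcompressivity forces a $1$-rarefaction, if present, to extend up to the $\delta$-shock, and otherwise it gives $c\le\lambda_1(L)$. The rarefaction cannot pass $\xi_*$, since $\lambda_1$ attains its maximum along the integral curve at $v=0$. So the regular part equals $(u_-,v_-)$ for $\xi<c$, and likewise it equals $(u_+,v_+)$ for $\xi>c$. The condition $\beta=0$ then requires $m_-(c)=m_+(c)$. By \eqref{ode}, $(m_--m_+)'=v_+-v_-<0$, so this equation has only one root.

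\begin{thebibliography}{9}

\bibitem{brio} M. Brio, \emph{Admissibility conditions for weak solutions of nonstrictly hyperbolic systems}, Proceedings of the International Conference on Hyperbolic Problems, Aachen, 1988.

\bibitem{CVY} R. M. Chen, A. F. Vasseur and C. Yu, \emph{Non-uniqueness for continuous solutions to 1D hyperbolic systems}, arXiv:2407.02927.

\bibitem{DSH} V. G. Danilov and V. M. Shelkovich, \emph{Dynamics of propagation and interaction of $\delta$-shock waves in conservation law systems}, J. Differential Equations {\bf 211} (2005), 333--381.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{The $h$-principle and the equations of fluid dynamics}, Bull. Amer. Math. Soc. {\bf 49} (2012), 347--375; arXiv:1111.2700.

\bibitem{HL} B. T. Hayes and P. G. LeFloch, \emph{Measure solutions to a strictly hyperbolic system of conservation laws}, Nonlinearity {\bf 9} (1996), 1547--1563.

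\bibitem{KM} H. Kalisch and D. Mitrovi\'c, \emph{Singular solutions of a fully nonlinear $2\times2$ system of conservation laws}, Proc. Edinb. Math. Soc. {\bf 55} (2012), 711--729. Statement numbers refer to arXiv:1105.4640.

\bibitem{KMT} H. Kalisch, D. Mitrovi\'c and V. Teyekpiti, \emph{Existence and uniqueness of singular solutions for a conservation law arising in magnetohydrodynamics}, Nonlinearity {\bf 31} (2018); arXiv:1803.01214.

\bibitem{KK} B. L. Keyfitz and H. C. Kranzer, \emph{Spaces of weighted measures for conservation laws with singular shock solutions}, J. Differential Equations {\bf 118} (1995), 420--451.

\bibitem{Sar} C. O. R. Sarrico, \emph{The Riemann problem for the Brio system: a solution containing a Dirac mass obtained via a distributional product}, Russ. J. Math. Phys. {\bf 22} (2015), 518--527.

\end{thebibliography}

\end{document}
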